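\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\Cbb}{\mathbb C}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{The Minimal Model Program for spherical varieties via moment polytopes, and the fibers of their Mori fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

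\begin{abstract}
We read the log Minimal Model Program of an arbitrary projective spherical variety from a one-parameter family of polytopes, with no hypothesis on the singularities. We then characterize the general fibers of Mori fibrations of $\Qbb$-factorial spherical varieties. Their Picard number is at most two, and we list all those of Picard number two. We also determine which of them occur with a smooth total space.
\end{abstract}

\tableofcontents

\section{Introduction}

We work over $\Cbb$. Let $G$ be a connected reductive group with a Borel subgroup $B$. A normal $G$-variety is \emph{spherical} if it has an open $B$-orbit. We write $\rho(X)$ for the Picard number of $X$. A \emph{Mori fibration} of a projective $\Qbb$-factorial spherical variety $X$ is a morphism $f:X\to Z$ onto a normal projective variety such that $f_*\mathcal O_X=\mathcal O_Z$, $\dim Z<\dim X$ and $\rho(X)=\rho(Z)+1$. Since $-K_X$ is big, it is then $f$-ample.

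The Minimal Model Program (MMP) was established by M.~Reid for toric varieties \cite{Reid} and by M.~Brion for $\Qbb$-factorial spherical varieties \cite{Bri93}; see also \cite{BK}, and \cite{PasGor} for the $\Qbb$-Gorenstein case. For horospherical varieties, B.~Pasquier \cite{Pas15} proved two more precise results. First, every step of the MMP of a $\Qbb$-Gorenstein variety can be read from a family of moment polytopes. Second, in the $\Qbb$-factorial case and for a general polarization, the general fiber of the final Mori fibration has Picard number one and its moment polytope is a simplex. The method was later applied to horospherical pairs \cite{Pas18} and to the horospherical Sarkisov program \cite{FP}. As pointed out in \cite{Pas15}, the general fibers were unknown for spherical varieties, and to our knowledge they have remained so.

We treat both questions for all spherical varieties. Let $D_1,\dots,D_p$ be the $B$-stable prime divisors of a projective spherical variety $X$. They define linear forms $x_1,\dots,x_p$ on its weight lattice $M$. Let $D=\sum b_iD_i$ be an ample $\Qbb$-Cartier $\Qbb$-divisor, let $\Delta$ be any $B$-stable $\Qbb$-divisor, and write $E=K_X+\Delta=-\sum c_iD_i$. For rational $\epsilon\geq0$ put
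$$Q^\epsilon=\{m\in M_\Qbb\mid \langle m,x_i\rangle\geq-b_i+\epsilon c_i\text{ for all }i\},\qquad \epsilon_{max}=\sup\{\epsilon\mid Q^\epsilon\neq\emptyset\}.$$
When $Q^\epsilon\neq\emptyset$, these inequalities give explicitly the colored fan of a projective spherical variety $X^\epsilon$ (Proposition~\ref{prop:variety}).

\begin{teo}\label{th:mmp}
There are rational numbers $0=\epsilon_0<\dots<\epsilon_k$ smaller than $\epsilon_{k+1}:=\epsilon_{max}$ such that $X^\epsilon$ is a fixed variety $X_i$ for $\epsilon\in\,]\epsilon_i,\epsilon_{i+1}[$, and the following holds with $Y_i=X^{\epsilon_i}$.
\begin{enumerate}
\item Each $X\dashrightarrow X_i$ is a birational contraction, and the strict transform $E_i$ of $E$ is $\Qbb$-Cartier. There is a small morphism $X_0\to X$ for which $E_0$ is relatively ample. It is an isomorphism if and only if $E$ is $\Qbb$-Cartier.
\item For $1\leq i\leq k$ there are birational $G$-morphisms $\phi_i:X_{i-1}\to Y_i$ and $\phi_i^+:X_i\to Y_i$. The first is not an isomorphism, and $-E_{i-1}$ is $\phi_i$-ample. The second is small, and $E_i$ is $\phi_i^+$-ample. If the strict transform of $E$ on $Y_i$ is $\Qbb$-Cartier, then $\phi_i$ contracts a divisor and $\phi_i^+$ is an isomorphism. Otherwise $\phi_i^+$ is not an isomorphism, and the step is a flip.
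\item If $E$ is $\Qbb$-linearly equivalent to an effective divisor, then $\epsilon_{max}=+\infty$ and $E_k$ is nef. Otherwise $\epsilon_{max}$ is rational, and there is a $G$-morphism with connected fibers $\phi:X_k\to Z=X^{\epsilon_{max}}$ such that $\dim Z<\dim X$ and $-E_k$ is $\phi$-ample.
\item If $X$ is $\Qbb$-factorial and $D$ is general, then all the $X_i$ are $\Qbb$-factorial, and each of $\phi_i,\phi_i^+,\phi$ that is not an isomorphism lowers the Picard number by one.
\end{enumerate}
\end{teo}

In contrast, the horospherical result on general fibers does not carry over.

\begin{ex}
Let $X$ be the variety of pairs $(x,h)$, where $x$ is a point of a smooth quadric in $\Pbb^4$ and $h$ is a hyperplane through $x$. It is smooth of Picard number two. It is spherical under $\mathrm{SO}_5$, because branching to $\mathrm{SO}_4$ is multiplicity free. The map $(x,h)\mapsto h$ is a Mori fibration with general fiber $\Pbb^1\times\Pbb^1$.
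\end{ex}

Our main result lists all such exceptions. Let $G$ be simple, let $\alpha$ be a simple root, and let $I$ be a connected set of simple roots containing $\alpha$. Let $Y=G/P$ be the flag variety of Picard number one attached to $\alpha$. Let $Y_I\subset Y$ be the orbit of the base point under the Levi subgroup with simple roots $I$. We put
$$F(G,\alpha,I)=G\cdot(Y_I\times Y_I)\subset Y\times Y.$$

\begin{teo}\label{th:fibers}
\begin{enumerate}
\item A projective variety $F$ of positive dimension is the general fiber of a Mori fibration of some projective $\Qbb$-factorial spherical variety if and only if it is spherical under some connected reductive group and has a finite abelian group $A$ of equivariant automorphisms with $\dim\Cl(F)_\Qbb^A=1$.
\item In that case the moment polytopes of $F$ are simplices, and $\rho(F)\leq2$.
\item The general fibers with $\rho(F)=2$ are exactly the varieties $F(G,\alpha,I)$ of Table~\ref{table}. They are $\Qbb$-factorial.
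\end{enumerate}
\end{teo}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
$G$&$(\alpha,I)$&$F(G,\alpha,I)$\\ \hline
$A_n$&$(k,[1,2k-1])$, $2\leq 2k\leq n+1$&$\mathrm{Gr}(k,n+1)\times \mathrm{Gr}(k,n+1)$\\ \hline
$B_n,C_n,D_n$&$(1,[1,n])$&$Y\times Y$\\ \hline
$B_n,C_n$&$(k,[1,2k-1])$, $2\leq 2k\leq n$&pairs of mutually orthogonal\\
$D_n$&$(k,[1,2k-1])$, $2\leq 2k\leq n-2$&isotropic $k$-spaces\\ \hline
$B_n,C_n$&$(n,[n-m+1,n])$, $1\leq m\leq n$&pairs of maximal isotropic\\
$D_n$&$(n,[n-m+1,n])$, $4\leq m\leq n$, $m$ even&spaces in $Y$ that meet in\\
$D_n$&$(n,\{n\})$, with $m=2$&dimension at least $n-m$\\ \hline
$E_6$&\multicolumn{2}{l|}{$(1,\{1\})$, $(2,\{2\})$, $(1,[1,5])$}\\
$E_7$&\multicolumn{2}{l|}{$(1,\{1\})$, $(2,\{2\})$, $(7,\{7\})$, $(1,[1,5])$, $(6,[5,7])$, $(7,[2,7])$, $(7,[1,7])$}\\
$E_8$&\multicolumn{2}{l|}{$(1,\{1\})$, $(2,\{2\})$, $(8,\{8\})$, $(1,[1,5])$, $(7,[6,8])$, $(8,[2,8])$}\\
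$F_4$&\multicolumn{2}{l|}{$(1,\{1\})$, $(4,\{4\})$, $(1,[1,3])$, $(4,[2,4])$}\\
$G_2$&\multicolumn{2}{l|}{$(1,\{1\})$, $(2,\{2\})$}\\ \hline
\end{tabular}
\caption{General fibers of Picard number two. Simple roots are given by their Bourbaki numbers. We take $n\geq2$ in types $B$ and $C$, and $n\geq4$ in type $D$.}
\label{table}
\end{table}

Few of these varieties remain when the total space is smooth.

\begin{teo}\label{th:smooth}
The general fiber of a Mori fibration of a smooth projective spherical variety has Picard number one, or is one of the following:
\begin{enumerate}
\item $\Pbb^n\times\Pbb^n$, with $n\geq1$;
\item the variety of incident point--hyperplane pairs in $\Pbb^{2n-1}$, with $n\geq2$;
\item the orthogonal Grassmannian $\mathrm{OG}(n,2n+2)$, with $n\geq3$;
\item the sevenfold $F(G_2,\alpha_1,\{\alpha_1\})$, a $\Pbb^2$-bundle over the five-dimensional quadric.
\end{enumerate}
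All of them occur, already over $\Pbb^1$.
\end{teo}

The last variety is the projectivized Ottaviani bundle studied by A.~Kanemitsu \cite{Kan}; we do not use this identification.

\begin{rem}
Theorem~\ref{th:mmp} combines Pasquier's idea with the dictionary between moment polytopes and colored fans due to Brion and Woodward (see \cite[Section~3]{CPV}). The new arguments are mainly those for Theorems~\ref{th:fibers} and~\ref{th:smooth}. The role of monodromy for fibers of Mori fibrations, and their realization by finite quotients, are studied in \cite{CFST}. For non-spherical total spaces, the examples there have unbounded Picard number. We characterize the fibers of Picard number one but do not list them: they include every projective $\Qbb$-factorial spherical variety of Picard number one.
\end{rem}

Section~\ref{sec:poly} attaches a spherical variety to a system of inequalities, and Section~\ref{sec:family} lets the inequalities vary. Theorem~\ref{th:mmp} is proved in Section~\ref{sec:mmp}, and Theorems~\ref{th:fibers} and~\ref{th:smooth} in Section~\ref{sec:fibers}. The examples of Section~\ref{sec:ex} show in particular that the hypotheses of $\Qbb$-factoriality above cannot be removed.

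\section{Spherical varieties and polytopes}\label{sec:poly}

\subsection{Notation and spherical embedding theory}

Let $X$ be a projective spherical variety with open orbit $G/H$. For $m\in M$, let $f_m$ be a rational $B$-eigenfunction of weight $m$. It is unique up to a scalar, and $\dv f_m=\sum\langle m,x_i\rangle D_i$. We extend this notation to $m\in M_\Qbb$. The $D_i$ that are not $G$-stable are the \emph{colors}. A $G$-invariant valuation is determined by its values on the $f_m$, and these valuations form a convex cone $\cV$ in the dual space $N_\Qbb$ of $M_\Qbb$. The $x_i$ of the $G$-stable divisors span distinct rays of $\cV$. We use the following facts \cite{Bri89,Knop,Tim}.

\begin{itemize}
\item[(a)] $\Cl(X)$ is the quotient of $\bigoplus\Zbb D_i$ by the $\dv f_m$. As $X$ is complete, $\dv f_m\geq0$ implies $m=0$.
\item[(b)] A $\Qbb$-divisor $\sum a_iD_i$ is $\Qbb$-Cartier if and only if, for each closed orbit $O$, there is $m_O\in M_\Qbb$ with $a_i+\langle m_O,x_i\rangle=0$ whenever $D_i\supset O$. It is ample if and only if one can moreover require $a_i+\langle m_O,x_i\rangle>0$ for all other $i$.
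\item[(c)] Embeddings of $G/H$ correspond to colored fans, and complete ones to fans covering $\cV$. A projection $G/H\to G/H'$ extends to given embeddings if and only if each colored cone of the source maps into a colored cone of the target. Here the colors that dominate $G/H'$ are disregarded.
\item[(d)] Let $N_0\subset N_\Qbb$ be a subspace generated, as a cone, by the $x_i$ of a set $\mathcal F$ of colors and by finitely many elements of $\cV$. Then there is a unique $H'\supset H$, with $H'/H$ connected, such that $G/H'$ has weight lattice $M\cap N_0^\perp$ and $\mathcal F$ is the set of colors dominating $G/H'$. The other colors are the pull-backs of the colors of $G/H'$, and the valuation cone of $G/H'$ is the image of $\cV$.
\end{itemize}

We represent $-K_X$ by the explicit combination of the $D_i$, with positive coefficients, given in \cite{Bri97}.

\subsection{The variety attached to a polytope}

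For $a\in\Qbb^p$, put $\ell_i(m)=a_i+\langle m,x_i\rangle$ and $Q(a)=\{m\mid\ell_i(m)\geq0\text{ for all }i\}$. This is a polytope by (a). Suppose that it is not empty.

\begin{defi}
The \emph{label} of a non-empty face $\Theta$ of $Q(a)$ is $J(\Theta)=\{i\mid\ell_i|_\Theta=0\}$. Its normal cone $\cC_\Theta$ is generated by the $x_i$ with $i\in J(\Theta)$. Following \cite{CPV}, we call $\Theta$ an \emph{orbit face} if the relative interior of $\cC_\Theta$ meets $\cV$.
\end{defi}

Let $J_0$ be the label of $Q(a)$ itself. Its normal cone is a subspace $N_0$. By (d), this subspace and the colors with index in $J_0$ define a subgroup $H'\supset H$. We have $H'=H$ if $J_0=\emptyset$, and $\dim H'>\dim H$ otherwise.

\begin{prop}\label{prop:variety}
The cones $\cC_\Theta/N_0$, where $\Theta$ is an orbit face, each equipped with the colors with index in $J(\Theta)\setminus J_0$, form the colored fan of a projective $G/H'$-embedding $X(a)$. It depends only on the set of labels of $Q(a)$. If $\sum a_iD_i$ is ample, then $X(a)=X$.

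Suppose that $0\in Q(a)$. Let $\mathcal L(a)$ be the $\Qbb$-divisor on $X(a)$ with coefficient $a_i$ along the color of index $i\notin J_0$, and coefficient $-\min_{Q(a)}v$ along the $G$-stable prime divisor with valuation $v$. Then $\mathcal L(a)$ is ample. For $m$ in an orbit face $\Theta$, no component of $\mathcal L(a)+\dv f_m$ contains the orbit attached to $\Theta$.
\end{prop}

\begin{proof}
Adding $\dv f_m$ to $\sum a_iD_i$ translates $Q(a)$ and preserves the labels. So we may assume that $0\in Q(a)$, and then $Q(a)$ has full dimension in $N_0^\perp$. The cones $\cC_\Theta/N_0$ are therefore strictly convex. If $i\in J(\Theta)\setminus J_0$, then $\ell_i$ is not constant on $Q(a)$, so $x_i\notin N_0$. If $\Theta\subset\Theta'$ and $i\in J(\Theta)$, then $x_i\in\cC_{\Theta'}$ if and only if $i\in J(\Theta')$. Hence our collection is stable under taking colored faces. It consists of the cones of the normal fan whose relative interior meets the image of $\cV$. So it is a complete colored fan.

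Let $m$ be in the relative interior of an orbit face $\Theta$. The divisor $\mathcal L(a)+\dv f_m$ is effective. Its coefficient along the color of index $i$ vanishes exactly when $i\in J(\Theta)$. Its coefficient along a $G$-stable divisor vanishes exactly when the corresponding facet contains $\Theta$. In both cases, the condition says that the divisor contains the orbit attached to $\Theta$. This gives the last assertion, and ampleness follows from (b).

When $\sum a_iD_i$ is ample, the equality $X(a)=X$ is the theorem of Brion and Woodward quoted above.
\end{proof}

\section{One-parameter families of polytopes}\label{sec:family}

We apply this construction to $a_i(\epsilon)=b_i-\epsilon c_i$, and write $Q^\epsilon$, $\ell_i^\epsilon$, $X^\epsilon$ for the resulting objects. The polyhedron $\mathcal Q=\{(m,\epsilon)\mid\epsilon\geq0,\ m\in Q^\epsilon\}$ contains no line. The heights $\epsilon$ of its vertices are rational. They include $0$, and also $\epsilon_{max}$ when it is finite. They cut $]0,\epsilon_{max}[$ into finitely many open intervals, which we call \emph{chambers}.

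\begin{lem}\label{lem:family}
\begin{enumerate}
\item The set of labels of $Q^\epsilon$ is constant on each chamber. If $J$ is one of these labels and $\eta$ is a finite end of the chamber, then the $\ell_i^\eta$ with $i\in J$ have a common zero in $Q^\eta$.
\item The label $J_0$ of $Q^\epsilon$ is empty for $\epsilon<\epsilon_{max}$, and is not empty for $\epsilon=\epsilon_{max}$.
\item Let $D_j$ be $G$-stable. The set of $\epsilon\geq0$ for which $\{j\}$ is a label of $Q^\epsilon$ has the form $[0,t_j[$ with $0<t_j\leq+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A set $J$ is a label at height $\epsilon>0$ exactly when the set of points of $\mathcal Q$ with $\ell_i=0$ for $i\in J$, and $\ell_i>0$ for $i\notin J$, reaches that height. Above height $0$, this set is the relative interior of a face of $\mathcal Q$. The face projects onto a point or a closed interval, whose finite ends are heights of vertices. Its relative interior projects onto the relative interior of the image.

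(2) As $D$ is ample, some point of $Q^0$ satisfies all the inequalities strictly. Convex combinations give such a point for every $\epsilon<\epsilon_{max}$. Such a point at height $\epsilon_{max}$ would still be in $Q^\epsilon$ for slightly larger $\epsilon$.

(3) The set is the projection of a convex set. It is open in $\Qbb_{\geq0}$, because $x_j\neq0$ and the other conditions are strict inequalities. It contains $0$ because $X^0=X$.
\end{proof}

\section{MMP via a one-parameter family of polytopes}\label{sec:mmp}

\subsection{Construction of the morphisms}

Let $\epsilon<\epsilon_{max}$. Then $X^\epsilon$ is a $G/H$-embedding. Its $G$-stable prime divisors correspond to the facets of $Q^\epsilon$ whose label contains no color, that is, to the labels $\{j\}$ with $D_j$ stable under $G$. So $X\dashrightarrow X^\epsilon$ is a birational contraction. By Proposition~\ref{prop:variety}, the strict transform of $D+\epsilon E$ on $X^\epsilon$ is ample.

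\begin{lem}\label{lem:wall}
Let $X'$ be the variety attached to a chamber, and let $D',E'$ be the strict transforms of $D,E$. Then $D'$ and $E'$ are $\Qbb$-Cartier. For a finite end $\eta$ of the chamber, there is a $G$-morphism $\psi:X'\to X^\eta$ with connected fibers such that $D'+\eta E'$ is $\Qbb$-linearly equivalent to the pull-back of an ample divisor. Moreover, $-E'$ is $\psi$-ample if $\eta$ is the upper end, and $E'$ is $\psi$-ample if $\eta$ is the lower end.
\end{lem}

\begin{proof}
The divisor $D'+\epsilon E'$ is $\Qbb$-Cartier and ample for all $\epsilon$ in the chamber. This gives the first assertion, and shows that the last one follows from the second.

Let $J$ be the label of an orbit face in the chamber, and choose $v=\sum_{i\in J}t_ix_i\in\cV$ with all $t_i>0$. By Lemma~\ref{lem:family}(1), the minimum of $v$ on $Q^\eta$ is attained exactly where all the $\ell_i^\eta$ with $i\in J$ vanish. This locus is an orbit face whose label contains $J$. So $\psi$ exists by (c). Its fibers are connected because $H'/H$ is connected and $X^\eta$ is normal.

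After a translation we have $0\in Q^\eta$. We check that $D'+\eta E'=\psi^*\mathcal L(a(\eta))$. Along a color with index in $J_0$, both coefficients are zero. Along the other colors they agree by definition. If $D_j$ is a $G$-stable divisor of $X'$, its image is the closure of the orbit attached to the face of $Q^\eta$ where $x_j$ is minimal. By Proposition~\ref{prop:variety}, its coefficient in $\psi^*\mathcal L(a(\eta))$ is $-\min_{Q^\eta}x_j$. This equals $a_j(\eta)$, since $\ell_j^\eta$ has a zero on $Q^\eta$.
\end{proof}

\subsection{The steps of the program}

We prove (1)--(3) of Theorem~\ref{th:mmp}. Let $\eta$ separate two chambers, with morphisms $\psi^-:X^-\to X^\eta$ from the lower one and $\psi^+:X^+\to X^\eta$ from the upper one. By Lemma~\ref{lem:family}(3), every $G$-stable divisor of $X^+$ is a divisor of $X^\eta$. So $\psi^+$ is small.

Suppose that the strict transform of $E$ on $X^\eta$ is $\Qbb$-Cartier. If $\psi^\pm$ is small, then the strict transform of $E$ on $X^\pm$ is a pull-back. It is also relatively ample up to sign, so $\psi^\pm$ is an isomorphism. Thus $\psi^+$ is an isomorphism, and $\psi^-$ is an isomorphism or contracts a divisor. If the strict transform of $E$ on $X^\eta$ is not $\Qbb$-Cartier, then neither map is an isomorphism, by Lemma~\ref{lem:wall}.

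Let $\epsilon_1<\dots<\epsilon_k$ be the values $\eta$ for which $\psi^-$ is not an isomorphism. The variety does not change at the other values, and (2) follows. The same argument for $\psi^+$ at $\eta=0$ gives (1).

We have $\epsilon_{max}=+\infty$ if and only if the recession cone of $\mathcal Q$ contains a vector $(m,1)$, that is, $E+\dv f_m\geq0$ for some $m\in M_\Qbb$. A non-zero space of sections contains a $B$-eigenvector, so this means that $E$ is $\Qbb$-linearly equivalent to an effective divisor. In that case $E_k$ is nef, as the limit of the strict transforms of $\epsilon^{-1}D+E$, which are ample. Otherwise, Lemma~\ref{lem:wall} and Lemma~\ref{lem:family}(2) give the fibration $\phi$.

\subsection{$\Qbb$-factorial singularities}

We prove (4). There are finitely many possible sets of labels. So the varieties and morphisms above belong to a finite list that does not depend on $D$. For each birational contraction $X\dashrightarrow X'$ in this list, the map $\Pic(X)_\Qbb=\Cl(X)_\Qbb\to\Cl(X')_\Qbb$ is surjective. We require that the image of $D$ avoid the following proper subspaces of $\Cl(X')_\Qbb$:
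\begin{itemize}
\item $\Pic(X')_\Qbb$, when $X'$ is not $\Qbb$-factorial;
\item $\psi^*\Pic(X'')_\Qbb+\Qbb E'$, for each $\psi:X'\to X''$ in the list with $\rho(X')-\rho(X'')\geq2$.
\end{itemize}
This excludes finitely many proper subspaces of $\Pic(X)_\Qbb$. For the remaining $D$, Lemma~\ref{lem:wall} shows that no such $X'$ and no such $\psi$ occurs in the program. \qed

\section{General fibers of Mori fibrations}\label{sec:fibers}

In this section $\widehat G\supset\widehat B$ act on the total space, and $G\supset B$ act on the fiber.

\subsection{The general fiber is spherical}\label{sec:local}

We prove Theorem~\ref{th:fibers}(1). Let $f:X\to Z$ be a Mori fibration of a projective $\Qbb$-factorial spherical $\widehat G$-variety. By Blanchard's lemma the action descends to $Z$, which is then spherical.

We apply the local structure theorem \cite[Theorems~4.7 and~29.1]{Tim} to $Z$. The stabilizer of the open $\widehat B$-orbit of $Z$ is a parabolic subgroup with a Levi decomposition $R_Z\rtimes L_Z$, and the complement of the colors of $Z$ is isomorphic to $R_Z\times\Sigma$. Here $\Sigma$ is an $L_Z$-stable subvariety on which $[L_Z,L_Z]$ acts trivially, and it is toric under a quotient of the connected center $C$ of $L_Z$.

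Take $z$ in the open orbit of $\Sigma$, and let $F=f^{-1}(z)$. This is the general fiber of $f$. It is normal and connected, hence irreducible. Write the stabilizer of $z$ in $C$ as $C_z=C_z^0\times A$ with $A$ finite, and put $G=[L_Z,L_Z]\,C_z^0$. Then $A$ commutes with $G$, the group $B=\widehat B\cap G$ is a Borel subgroup of $G$, and $\widehat B_z=BA$. Since
$$f^{-1}(\widehat Bz)=\widehat B\times^{BA}F,$$
the group $BA$ has an open orbit in $F$, and so has $B$. Thus $F$ is a spherical $G$-variety.

By the same formula, the sum of an $A$-orbit of $B$-stable prime divisors of $F$ is the restriction of a divisor of $X$. By (a), the restriction map $\Pic(X)_\Qbb=\Cl(X)_\Qbb\to\Cl(F)^A_\Qbb$ is therefore surjective. It is non-zero and it vanishes on the hyperplane $f^*\Pic(Z)_\Qbb$. Hence $\dim\Cl(F)_\Qbb^A=1$.

Conversely, let $G$, $F$, $A$ be as in the theorem. Write $A$ as a product of $s$ cyclic groups, acting by rotations on the factors of $(\Pbb^1)^s$. The variety $X=(F\times(\Pbb^1)^s)/A$ is spherical under $G\times(\Cbb^*)^s$. The spaces $\Cl(X)_\Qbb$ and $\Pic(X)_\Qbb$ are the $A$-invariants of the corresponding spaces for $F\times(\Pbb^1)^s$. Since $\Cl(F)^A_\Qbb$ is spanned by an ample class, both have dimension $s+1$. So $X$ is $\Qbb$-factorial, and $X\to(\Pbb^1)^s/A\simeq(\Pbb^1)^s$ is a Mori fibration with general fiber $F$.

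\subsection{Reduction to pairs of points in a flag variety}

\begin{prop}\label{prop:pairs}
Let $F$ be a projective spherical $G$-variety, and let $A$ be a finite group of $G$-automorphisms with $\dim\Cl(F)^A_\Qbb=1$. Then the moment polytopes of $F$ are simplices.

If $\rho(F)\geq2$, there is a flag variety $Y=G/P$ of Picard number one such that $F$ is the closure of a non-diagonal $G$-orbit in $Y\times Y$. Moreover, the image of $A$ in $\operatorname{Aut}(F)$ is generated by the exchange $\sigma$ of the two factors.
\end{prop}

\begin{proof}
We use the notation of Section~\ref{sec:poly} for $F$. The group $A$ multiplies each $f_m$ by scalars. So $x_i$ depends only on the $A$-orbit of $D_i$. Also, $A$ fixes every invariant valuation, hence preserves every $G$-orbit. Each color is moved by some minimal parabolic subgroup strictly containing $B$, and such a subgroup moves at most two colors \cite[Section~30.10]{Tim}. So the $A$-orbits on $\{D_1,\dots,D_p\}$ have at most two elements. Taking invariants in (a), we see that there are $\operatorname{rank}M+1$ orbits. A moment polytope has dimension $\operatorname{rank}M$ and at most one facet for each orbit, so it is a simplex.

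Let $\{D_j^+,D_j^-\}$ be the orbits with two elements. The space $\Cl(F)_\Qbb$ is spanned by an invariant ample class and the classes $D_j^+-D_j^-$. If $\rho(F)\geq2$, some divisor $\sum e_j(D_j^+-D_j^-)$ is $\Qbb$-Cartier with, say, $e_1\neq0$. Put $D^\pm=D_1^\pm$. A closed orbit contained in $D^+$ would also be contained in $D^-$. These two colors define the same linear form, so (b) would give $e_1=-e_1$. Hence $D^+$ contains no $G$-orbit.

It follows that $D^+$ is $\Qbb$-Cartier and that a multiple of it has no base point. Let $\pi^+:F\to Y$ be the associated contraction. If $kD^++\dv f_m\geq0$, then $f_m$ has no pole along $D^-$, hence none along $D^+$, and so $m=0$. Thus $H^0(F,kD^+)$ is a simple module for all sufficiently divisible $k>0$. The homogeneous ideal of a closed orbit of $Y$ is then zero, so $Y=G/P$. An effective ample $B$-stable divisor of $Y$ contains all the Schubert divisors. Since $D^+$ is irreducible, $Y$ has only one Schubert divisor, and $\rho(Y)=1$.

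Choose $a\in A$ exchanging $D^+$ and $D^-$, and put $\pi=(\pi^+,\pi^+\circ a):F\to Y\times Y$. The class of $D^++D^-$ is effective, non-zero and invariant, hence ample. So $\pi$ is finite. Its image is the closure of a $G$-orbit. The stabilizers of this orbit are intersections of two parabolic subgroups, so they are connected, and $\pi$ is birational onto its image. The image is a bundle over $Y$ whose fiber is a Schubert variety, so it is normal \cite{RR}. Hence $\pi$ is a closed embedding. Its image is not the diagonal, since $\rho(F)\geq2$.

Finally, an element of $A$ that preserves $D^+$ induces a $G$-automorphism of $Y$, which must be trivial. So these elements act trivially on $F$, and $a$ acts by $\sigma$.
\end{proof}

\subsection{Classification}\label{sec:class}

We may now assume that $G$ is simple and simply connected. Let $T\subset B$ be a maximal torus, with Weyl group $W$, set of simple roots $S$ and invariant scalar product $(\,,)$. For a weight $\nu$, let $P(\nu)\supset T$ be the parabolic subgroup whose roots are the $\gamma$ with $(\gamma,\nu)\geq0$. We have $Y=G/P(\omega)$, where $\omega$ is the fundamental weight of some $\alpha\in S$. The $T$-fixed points of $Y$ are the points $y_\nu$ with $\nu\in W\omega$, and the stabilizer of $y_\nu$ is $P(\nu)$. For $I\subset S$, let $W_I$ be the corresponding subgroup of $W$ and $w_I$ its longest element.

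\begin{defi}
Let $I\ni\alpha$ be connected. The pair $(I,\alpha)$ is \emph{admissible} if $w_I\alpha=-\alpha$ and, in the simple group of type $I$, the Levi subgroup with simple roots $I\setminus\{\alpha\}$ is spherical.
\end{defi}

By Kr\"amer's classification \cite{Kra}, the spherical maximal Levi subgroups of simple groups are the Hermitian symmetric ones and those attached to $(B_m,\alpha_m)$ and $(C_m,\alpha_1)$. Up to diagram automorphisms, the admissible pairs are therefore those in the first column below, with the Bourbaki numbering of $I$. The other columns are used in Proposition~\ref{prop:class}.
\begin{equation}\label{eq:list}
\begin{array}{l|c|c}
(I,\alpha)&\theta&I'\\ \hline
(A_{2k-1},\alpha_k),\ k\geq1&e_1-e_{2k}&[2,2k-2]\\
(B_m,\alpha_1),\ (C_m,\alpha_1),\ m\geq2;\ (D_m,\alpha_1),\ m\geq4&e_1+e_2&\{1\}\\
(B_m,\alpha_m),\ m\geq2&e_1&[2,m]\\
(C_m,\alpha_m),\ m\geq2&2e_1&[2,m]\\
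(D_m,\alpha_m),\ m\geq6\text{ even}&e_1+e_2&[3,m]\\
(E_7,\alpha_7)&\text{highest root}&[2,7]
\end{array}
\end{equation}

The next lemma is the key step. A reduction of orbits in products of two flag varieties to opposite pairs in a Levi subgroup appears in \cite[Section~1]{AP}, where it gives parabolic induction in the cominuscule case. Here the symmetry $\sigma$ forces parabolic induction for every $Y$.

\begin{lem}\label{lem:key}
Let $O\subset Y\times Y$ be a non-diagonal $G$-orbit that is spherical and stable under $\sigma$. Then $O=G\cdot(y_\omega,y_{w_I\omega})$ for an admissible pair $(I,\alpha)$.
\end{lem}

\begin{proof}
By the Bruhat decomposition, the $G$-orbits in $Y\times Y$ correspond to the $W$-orbits in $W\omega\times W\omega$. So $O=G\cdot(y_\nu,y_{\nu'})$, where $\nu\neq\nu'$ are exchanged by some $w\in W$. Put $\lambda=\nu+\nu'$, and write $P(\lambda)=R\rtimes L$ with $L$ the Levi subgroup containing $T$. As $w$ fixes $\lambda$, it lies in the Weyl group of $L$.

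The stabilizer $H=P(\nu)\cap P(\nu')$ is contained in $P(\lambda)$. It equals $(H\cap R)\rtimes L_0$, where $L_0\subset L$ is the Levi subgroup whose roots are orthogonal to both $\nu$ and $\nu'$. Hence
$$P(\lambda)/H=L\times^{L_0}R/(H\cap R)$$
is affine. It is the fiber of $O\to G/P(\lambda)$ over the base point. A Borel subgroup of the opposite parabolic subgroup has an open orbit through that point, with stabilizer a Borel subgroup of $L$. So $P(\lambda)/H$ is spherical under $L$, and its coordinate ring is multiplicity free.

Let $\mathcal J$ be the ideal of the closed subvariety $L/L_0$. Then $\mathcal J/\mathcal J^2=\operatorname{Ind}_{L_0}^L(V^*)$ is multiplicity free, where $V=\operatorname{Lie}R/\operatorname{Lie}(H\cap R)$. The weights of $V$ are the roots $\gamma$ with $(\gamma,\lambda)>0$ such that $(\gamma,\nu)<0$ or $(\gamma,\nu')<0$. These two conditions exclude each other. They give a decomposition $V=V_1\oplus V_2$ of $L_0$-modules. A representative of $w$ in $L$ normalizes $L_0$ and exchanges $V_1$ and $V_2$. Therefore
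$$\operatorname{Ind}_{L_0}^L(V_1^*)\simeq\operatorname{Ind}_{L_0}^L(V_2^*),$$
and both modules must vanish. Since $L/L_0$ is affine, we get $V=0$.

Thus $(\gamma,\nu)\geq0$ for every root $\gamma$ with $(\gamma,\lambda)>0$. After moving the pair by $W$, we may assume that $\lambda$ is dominant and that $\nu$ is dominant for $L$. Then $\nu$ is dominant, so $\nu=\omega$. Since $w\omega\neq\omega$, the root $\alpha$ is a simple root of $L$. Let $I$ be its connected component in the diagram of $L$. Then $\nu'\in W_I\omega$, and $\nu'=\lambda-\omega$ agrees with $-\omega$ on the coroots of $I$. So $\nu'=w_I\omega$ and $w_I\alpha=-\alpha$. Finally $L/L_0$ is spherical, being an image of $P(\lambda)/H$.
\end{proof}

Conversely, fix an admissible pair $(I,\alpha)$. Put $\omega'=w_I\omega$ and $\lambda=\omega+\omega'$, and define $O$, $L$, $L_0$ as above. The weight $\omega-\omega'$ is twice the fundamental weight of $\alpha$ in the root system of $I$. So it is a combination of all the roots of $I$ with positive coefficients. Hence $\lambda$ is dominant, and the simple roots not orthogonal to it form the set $\partial I$ of roots of $S\setminus I$ adjacent to $I$.

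The variety $Y_I=L\cdot y_\omega$ is stable under $P(\lambda)$. The open $L$-orbit of $Y_I\times Y_I$ is $L\cdot(y_\omega,y_{\omega'})=L/L_0$. It is affine, so its complement is a divisor. This divisor corresponds to the unique Schubert divisor of $Y_I$, so it is the closure of $L\cdot(y_\omega,y_{\omega'+\alpha})$. Consider the morphism
\begin{equation}\label{eq:res}
\widetilde F=G\times^{P(\lambda)}(Y_I\times Y_I)\longrightarrow F=F(G,\alpha,I).
\end{equation}
The smooth variety $\widetilde F$ is spherical, since $L/L_0$ is. Its open orbit maps isomorphically onto $O$, because $P(\omega)\cap P(\omega')\subset P(\lambda)$. The complement of this orbit is a prime divisor $\widetilde E$. In particular $F=\overline O$ is spherical and stable under $\sigma$.

\begin{prop}\label{prop:class}
For an admissible pair, $\dim\Cl(F)_\Qbb^\sigma=1$ if and only if $(G,\alpha,I)$ is in Table~\ref{table}, up to a diagram automorphism. In that case $F$ is $\Qbb$-factorial and $\rho(F)=2$.
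\end{prop}

\begin{proof}
The space $\Pic(\widetilde F)_\Qbb$ has dimension $|\partial I|+2$, and its $\sigma$-invariant part has dimension $|\partial I|+1$. Put $e=1$ if \eqref{eq:res} contracts $\widetilde E$, and $e=0$ otherwise. Then
$$\dim\Cl(F)_\Qbb=|\partial I|+2-e,\qquad\dim\Cl(F)_\Qbb^\sigma=|\partial I|+1-e.$$
The two projections to $Y$ give independent Cartier classes, as one sees on $Y_I\times Y_I$. This proves the last assertion. It also shows that $\dim\Cl(F)_\Qbb^\sigma=1$ exactly when $I=S$, or when $\partial I$ is a single root $\beta$ and $e=1$.

Suppose that $\partial I=\{\beta\}$, that is, $I$ is a component of $S\setminus\{\beta\}$. Let $\theta$ be the root in $W_{I\setminus\{\alpha\}}\alpha$ that is dominant for $I\setminus\{\alpha\}$, and put $\omega''=\omega'+\theta\in W_I\omega$. The open orbit of $\widetilde E$ contains $(y_\omega,y_{\omega''})$. So $e=1$ if and only if the connected group $P(\omega)\cap P(\omega'')$ is not contained in $P(\lambda)$. This means that some positive root $\gamma$, with $\beta$ in its support, satisfies $(\gamma,\omega)\leq0$ and $(\gamma,\omega'')\leq0$.

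The first inequality says that $\alpha$ is not in the support of $\gamma$. The weight $\omega''$ is dominant for $I\setminus\{\alpha\}$ by the choice of $\theta$. It is dominant for $S\setminus I$ because $\omega-\omega''$ is a non-negative combination of the roots of $I$. So $\gamma$ exists if and only if $(\beta,\omega'')=0$. We have proved:
\begin{center}
$e=1$ if and only if $\beta$ is not adjacent to the support $I'$ of $\omega-\omega'-\theta$.
\end{center}
The roots $\theta$ and the sets $I'$ are given in \eqref{eq:list}.

It remains to go through the admissible components of the diagrams $S\setminus\{\beta\}$. If $I=\{\alpha\}$, then $I'$ is empty, so every end node $\alpha$ of $S$ is allowed. If $|I|\geq2$, then $\alpha\in I'$, so $\beta$ cannot be adjacent to $\alpha$. The only further cases where $\beta$ is adjacent to $I'$ are:
\begin{itemize}
\item $I$ of type $A_{2k-1}$ in $D_{2k}$, with $\beta$ a spin node;
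\item $I$ of type $A_5$ in $E_7$, with $\beta=\alpha_3$;
\item $I$ of type $D_6$ in $E_7$, with $\beta=\alpha_1$ and $\alpha=\alpha_2$;
\item $I$ of type $A_7$ in $E_8$, with $\beta=\alpha_2$.
\end{itemize}
The remaining components, together with the admissible pairs $(S,\alpha)$, form Table~\ref{table}.
\end{proof}

Parts (2) and (3) of Theorem~\ref{th:fibers} follow from part (1), Proposition~\ref{prop:pairs}, Lemma~\ref{lem:key} and Proposition~\ref{prop:class}. \qed

\subsection{Smooth total spaces}

\begin{prop}\label{prop:obstruction}
Let $f:X\to Z$ be a Mori fibration of a smooth projective spherical variety, with $\rho(F)=2$. Write $F=F(G,\alpha,I)$ as above. Then $I=\{\alpha\}$, or $(I,\alpha)$ has type $(C_m,\alpha_1)$ with $m\geq2$.
\end{prop}

\begin{proof}
We keep $C$, $\Sigma$, $z$ from Section~\ref{sec:local}, and $\lambda$, $L$, $L_0$ from Section~\ref{sec:class}. The simple group $G$ acts on $X$ through a factor of $[L_Z,L_Z]$. So it commutes with $C$ and acts trivially on $\Sigma$. The image of $C_z$ in $\operatorname{Aut}(F)$ is $\{1,\sigma\}$.

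\emph{Step 1: the monodromy is ramified along a divisor.}
A prime divisor of $X$ that does not dominate $Z$ is trivial on $F$, so its class lies in $f^*\Pic(Z)_\Qbb$. A multiple of it is then the pull-back of an effective Cartier divisor. Hence it is the full preimage of a prime divisor of $Z$.

The group $\widehat G_z$ permutes non-trivially the two rays of the nef cone of $F$. This defines a connected \'etale double cover of $\widehat Gz$. Suppose that it is unramified along every divisor of $Z$. By the previous paragraph, it then induces a connected \'etale double cover of the complement in $X$ of a subset of codimension at least two. This is impossible, because $X$ is smooth, projective and rational. So the cover is ramified along a $\widehat G$-stable prime divisor of $Z$.

This divisor corresponds to an open toric subvariety $\Sigma_1\simeq\Cbb\times(\Cbb^*)^{s-1}$ of $\Sigma$. Let $t$ be its first coordinate. The variety $\cX=f^{-1}(\Sigma_1)$ is smooth, and its divisor $\{t=0\}$ is irreducible. The unique $B$-fixed point of $F$ gives a section of $\cX$ over $Cz$. By properness, it extends over the generic point of $\{t=0\}$. It follows that the divisor of $t$ on $\cX$ is reduced.

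\emph{Step 2: an affine degeneration of $L/L_0$.}
Let $R^-$ be the unipotent radical of the parabolic subgroup opposite to $P(\lambda)$. Let $U\simeq R^-\times L/L_0$ be the preimage in $O$ of the open $R^-$-orbit of $G/P(\lambda)$. It is affine and stable under $L$ and $\sigma$. So $F\setminus U$ is a $\sigma$-stable divisor. The closure of $C\cdot(F\setminus U)$ in $\cX$ is the restriction of an effective divisor of $X$ that dominates $Z$, and such a divisor is $f$-ample. Its complement $\cU\subset\cX$ is therefore affine. It is smooth, it is stable under $C\times L$, and it meets $\{t=0\}$. So it maps onto $\Sigma_1$.

Choose a one-parameter subgroup of the center of $L$ that contracts $R^-$ to the identity. Limits exist on a dense open subset of $\cU$, so all its weights in $\Cbb[\cU]$ have the same sign. The limit map is then a retraction of $\cU$ onto the fixed locus $\cW$, compatible with the maps to $\Sigma_1$. Thus $\cW$ is a smooth irreducible affine $L$-variety that maps onto $\Sigma_1$, with fibers $L/L_0$ over $Cz$. In particular $\cW/\!/L=\Sigma_1$. The divisor of $t$ on $\cW$ is reduced, since its pull-back to $\cU$ is reduced.

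\emph{Step 3: the fixed points of $L_0$.}
The group $L_0$ has two fixed points in $L/L_0$, namely $(y_\omega,y_{\omega'})$ and $(y_{\omega'},y_\omega)$. They are exchanged by $\sigma$. So, over $Cz$, the smooth variety $\cW^{L_0}$ is the double cover of Step~1. Let $\Gamma$ be the component of $\cW^{L_0}$ containing this cover.

By a theorem of Luna \cite{Luna}, the map $\cW^{L_0}/\!/N_L(L_0)\to\cW/\!/L$ is finite. Since $N_L(L_0)/L_0$ is finite, $\Gamma\to\Sigma_1$ is a finite double cover. It is ramified along $\{t=0\}$. Hence $dt$ vanishes on $T_q\Gamma$ for every $q$ in $\Gamma_0=\Gamma\cap\{t=0\}$. The $L_0$-module $T_q\cW$ does not depend on $q\in\Gamma$, so
\begin{equation}\label{eq:tangent}
T_q\cW\simeq\mathfrak l/\mathfrak l_0\oplus T_q\Gamma,
\end{equation}
with trivial action on the second summand.

Suppose that the stabilizer $L_q$ has identity component $L_0$ for all $q\in\Gamma_0$. Then $T_q\cW=T_q(Lq)\oplus T_q\Gamma$, and so $dt$ vanishes along $L\cdot\Gamma_0$. This set has codimension one in $\cW$, which contradicts Step~2. So $K=L_q^0$ strictly contains $L_0$ for some $q\in\Gamma_0$.

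\emph{Step 4: roots.}
The orbit of a $T$-fixed point in an affine $L$-variety is closed, so $K$ is reductive. Let $\Phi_K\supset\Phi_0$ be the root systems of $K$ and $L_0$. By \eqref{eq:tangent}, the non-zero weights of the $K$-module $T_q\cW/T_q(Lq)$ form the set $\Phi_K\setminus\Phi_0$. This set is therefore stable under the Weyl group of $K$, and so is $\Phi_0$.

Take $\gamma\in\Phi_K\setminus\Phi_0$. It is not in the span of $\Phi_0$, and its reflection preserves $\Phi_0$. So it is orthogonal to $\Phi_0$. Thus $\gamma$ is a root of the system generated by $I$ that is proportional to the fundamental weight of $\alpha$ in that system, and $\Phi_K=\Phi_0\cup\{\pm\gamma\}$. In \eqref{eq:list}, such a root exists only for $A_1$, $(C_m,\alpha_1)$ and $(B_m,\alpha_1)$, with the usual identification of $B_2$ and $C_2$. In the last case $e_1,e_2\in\Phi_K$ would force $e_1+e_2\in\Phi_K$, which is false.
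\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Suppose that $X$ is smooth and that $\rho(F)=2$. Then $F$ is smooth, and so is the fiber $F_0$ of the first projection $F\to Y$ over $y_\omega$. Let $L_\omega$ be the Levi subgroup of $P(\omega)$ containing $T$.

Suppose first that $(I,\alpha)$ has type $(C_m,\alpha_1)$. By Table~\ref{table} there are three cases. We use $\dim F_0=\dim G/P(\lambda)+2\dim Y_I-\dim Y$.
\begin{itemize}
\item $G$ has type $C_n$ and $I=S$. Then $F=\Pbb^{2n-1}\times\Pbb^{2n-1}$.
\item $G$ has type $B_n$ with $n\geq3$, $\alpha=\alpha_n$ and $I=[n-1,n]$. Then $\dim F_0=2n-1$, while $T_{y_\omega}Y$ is the sum of two simple $L_\omega$-modules of dimensions $n$ and $n(n-1)/2$.
\item $G$ has type $F_4$, $\alpha=\alpha_4$ and $I=[2,4]$. Then $\dim F_0=10$, while $T_{y_\omega}Y$ is the sum of two simple $L_\omega$-modules of dimensions $8$ and $7$.
\end{itemize}
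In the last two cases no submodule has dimension $\dim F_0$. So $F_0$ is singular at $y_\omega$, and these cases are excluded.

Suppose now that $I=\{\alpha\}$. In type $A_1$ we get $\Pbb^1\times\Pbb^1$. Otherwise let $\beta$ be the neighbor of $\alpha$. Embed $Y$ in $\Pbb(V)$, where $V$ is the simple module of highest weight $\omega$. Then $Y_I$ is a line, and $F_0$ is the cone with vertex $y_\omega$ over $L_\omega\cdot y_{\omega-\alpha}$. This is the closed orbit in the projective space of the simple $L_\omega$-module of highest weight $\omega-\alpha$. The cone is smooth exactly when the orbit is that whole projective space. This means that $\langle\alpha,\beta^\vee\rangle=-1$ and that $(S\setminus\{\alpha\},\beta)$ has type $(A_r,\alpha_1)$ or $(C_r,\alpha_1)$. The solutions are
$$(A_n,\alpha_1),\quad(C_n,\alpha_1),\quad(B_n,\alpha_n),\quad(G_2,\alpha_1).$$
They give the four items of the theorem, in this order. For the third, an isotropic $n$-space of $\Cbb^{2n+2}$ lies in one maximal isotropic space of each family. Intersecting these two spaces with a non-degenerate hyperplane embeds $\mathrm{OG}(n,2n+2)$ in $F$, and the dimensions agree.

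It remains to realize these four cases. In each of them $F\to Y$ is a bundle of linear spaces, the diagonal $\Lambda\subset F$ is a section, and \eqref{eq:res} is the blow-up of $\Lambda$. Let $X_1$ be the blow-up of $F\times\Pbb^1$ along $\Lambda\times\{0,\infty\}$. This center is the fixed locus of the involution
$$\iota(x,y,[s_0:s_1])=(y,x,[s_0:-s_1]).$$
The fixed locus of $\iota$ on $X_1$ is the exceptional divisor, so $X_2=X_1/\iota$ is smooth. It is spherical under $G\times\Cbb^*$, and $\rho(X_2)=4$.

The strict transforms of $F\times\{0\}$ and $F\times\{\infty\}$ in $X_1$ are copies of $\widetilde F$. Their normal bundles restrict to $\mathcal O(-1,-1)$ on the fibers $\Pbb^1\times\Pbb^1$ of $\widetilde F\to G/P(\lambda)$. Their images in $X_2$ are therefore $\Pbb^2$-bundles over $G/P(\lambda)$, with normal bundle $\mathcal O(-1)$ on the planes. To contract these planes, consider the rational map
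$$(x,y,[s_0:s_1])\longmapsto[\,s_0s_1\,xy:s_0^2\,x\wedge y:s_1^2\,x\wedge y\,]\in\Pbb\big(S^2V\oplus\textstyle\bigwedge^2V\oplus\bigwedge^2V\big).$$
It is invariant under $\iota$, and its base scheme is $\Lambda\times\{0,\infty\}$. Together with the projection to $\Pbb^1/\iota$, it defines a morphism $g$ on $X_2$.

Away from $0$ and $\infty$, the map $g$ is finite, since $xy$ determines $\{x,y\}$. On the exceptional divisor over $s_1=0$, it is given by $(x,[c:\xi])\mapsto[cx^2:x\wedge\xi:0]$, where $\xi$ is normal to $\Lambda$. This is injective for $c\neq0$, and the other exceptional divisor is similar. On each copy of $\widetilde F$, the map $g$ is the projection to $G/P(\lambda)$ followed by the Pl\"ucker embedding of this family of lines.

So the Stein factorization $X_2\to X$ of $g$ contracts exactly the above planes. By the criterion of Nakano and Fujiki \cite{FN}, a divisor that is a projective bundle with normal bundle $\mathcal O(-1)$ on the fibers can be blown down to a complex manifold. This manifold coincides with the normal projective variety $X$. Thus $X$ is smooth and spherical, $\rho(X)=2$, and $X\to\Pbb^1$ is a Mori fibration with general fiber $F$.
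\end{proof}

\section{Examples}\label{sec:ex}

In the examples $\Delta=0$. The first one shows that, unlike in the horospherical case, the polytope may change shape while the variety stays the same.

\begin{ex}
Let $G=\mathrm{GL}_2$ act on $X=\Pbb(\Cbb^2)\times\Pbb(\Cbb^2\oplus\Cbb)$, with coordinates $[u_0:u_1]$ and $[v_0:v_1:w]$. The $B$-eigenvectors of bidegree $(a,b)$ are the sections $u_0^{a-k}v_0^{j-k}(u_0v_1-u_1v_0)^kw^{b-j}$. For $D$ of bidegree $(4,5)$ we get, up to translation,
$$Q^\epsilon=\{(j,k)\mid0\leq k\leq4-2\epsilon,\ k\leq j\leq5-3\epsilon\}.$$
This is a quadrilateral for $\epsilon<1$ and a triangle for $1\leq\epsilon<\frac53$. The proper orbit faces are the edge $k=0$, its two vertices, and the edge $j=5-3\epsilon$. Their labels do not change, so $X^\epsilon=X$ for all $\epsilon<\frac53$. The program ends with the projection to $\Pbb^1$.
\end{ex}

It is suggested in \cite[Section~4.5]{Pas15} that, for general $D$, all the morphisms of the program might be contractions of rays even when $X$ is not $\Qbb$-factorial. This fails already for horospherical varieties of rank one. The phenomenon is close to that of the non-$\Qbb$-factorial toric flips of O.~Fujino \cite{Fuj}.

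\begin{ex}
Let $G=\mathrm{SL}_2^3$, and let $H\subset B$ be the kernel of $2\varpi_1+2\varpi_2+\varpi_3$. The three colors have $x_1=x_2=2$ and $x_3=1$. Let $X$ be the complete embedding whose fan has the colors $D_1,D_2$. It has one $G$-stable divisor $D_4$, with $x_4=-1$, and $-K_X=2D_1+2D_2+2D_3+D_4$ is Cartier. The ample classes are those of $aD_3+bD_4$ with $a,b>0$, and
$$Q^\epsilon=[\max(\epsilon,2\epsilon-a),\,b-\epsilon].$$
On the open set $b>2a$ there is a flip at $\epsilon=a$. The fan of $Y_1$ has all three colors, and that of $X_1$ has only $D_3$. By (b), $\rho(Y_1)=1$ and $\rho(X_1)=3$. So $\phi_1^+$ contracts a two-dimensional face.
\end{ex}

The bound $\rho(F)\leq2$ also requires a $\Qbb$-factorial total space.

\begin{ex}
For $n\geq2$, let $X$ be the toric variety of the polytope
$$\{(y,t)\in\Qbb^n\times\Qbb\mid|y_i|\leq1,\ |y_i|\leq1-t,\ t\geq-1\}.$$
A piecewise linear function on its fan can be normalized to vanish on all the vectors $(\pm e_i,-1)$. It then takes one common value on all the $(\pm e_i,0)$, and an arbitrary value on $(0,1)$. So $\rho(X)=2$. The last coordinate defines a fibration $X\to\Pbb^1$ with general fiber $(\Pbb^1)^n$.
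\end{ex}

Finally, the Picard number cannot be replaced by the rank of the class group in Theorem~\ref{th:fibers}.

\begin{ex}
Let $q$ be a non-degenerate quadratic form on $\Cbb^3$. The cone $\{q(x)=y^2\}\subset\Cbb^4$ is spherical under $\mathrm{SO}_3\times\Cbb^*$. Its class group is $\Zbb$, on which $y\mapsto-y$ acts by $-1$. Let $F\subset\Pbb^{4k-1}$ be the projectivization of the product of $k\geq2$ such cones, with the action of $A=(\Zbb/2\Zbb)^k$. Then $\Cl(F)$ has rank $k+1$ and $\dim\Cl(F)_\Qbb^A=1$. By Theorem~\ref{th:fibers}, $F$ is the general fiber of a Mori fibration of a $\Qbb$-factorial spherical variety. It has Picard number one and is not $\Qbb$-factorial.
\end{ex}

\end{document}
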